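\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\E}{\mathfrak{E}}
\newcommand{\Hil}{\mathscr{H}}
\newcommand{\St}{\mathscr{S}}
\newcommand{\Lip}{\mathsf{L}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\SL}{\mathsf{S}}
\newcommand{\sa}[1]{\mathfrak{sa}(#1)}
\newcommand{\ball}[1]{\mathfrak{k}(#1)}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Haus}{\mathsf{Haus}}
\newcommand{\qprop}{\mathsf{\Lambda}}
\newcommand{\dprop}{\mathsf{\Lambda}^{\ast}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
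\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The Closure of the Matrix Algebras for the Gromov-Hausdorff Propinquity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which quantum compact metric spaces are limits of finite dimensional ones for the Gromov-Hausdorff propinquity. For all $C\geq 1$ and $D>0$, a $(C,D)$-quasi-Leibniz quantum compact metric space is such a limit, within the same class, if and only if its C*-algebra is MF, and full matrix algebras then suffice. The same criterion holds in the Leibniz class for every Lip-norm given by a spectral triple, an ergodic action or a classical metric, and the approximations can then be taken to be finite spectral triples. Neither nuclearity nor quasidiagonality is needed. The proof also shows that the quantum and dual propinquities define the same topology, so that the quantum propinquity is complete.

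\medskip
\noindent\textsc{R\'esum\'e.} Pour $C\geq1$ et $D>0$, un espace m\'etrique quantique compact $(C,D)$-quasi-Leibniz est limite d'alg\`ebres de matrices de la m\^eme classe si et seulement si sa C*-alg\`ebre est MF. Ce crit\`ere vaut aussi dans la classe de Leibniz pour les semi-normes issues de triplets spectraux, d'actions ergodiques ou de distances classiques. Nous montrons de plus que les proximit\'es quantique et duale d\'efinissent la m\^eme topologie.
\end{abstract}
\maketitle

\section{Introduction}

Approximation by matrices has guided noncommutative metric geometry from its beginning. Connes observed that a spectral triple defines a distance between states \cite{Connes}. Rieffel isolated the seminorms, called Lip-norms, for which such a distance induces the weak* topology \cite{R98}. He then introduced a quantum Gromov-Hausdorff distance \cite{R04}, and used it to give a meaning to the physicists' statement that matrix algebras converge to the sphere \cite{Rsphere}. Since every compact metric space is a limit of finite ones, one is led to ask which quantum compact metric spaces are limits of finite dimensional ones.

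For Rieffel's distance they all are \cite{R04}, but the approximating spaces are order-unit spaces and carry no product. The question changes in nature with Latr\'emoli\`ere's quantum propinquity \cite{Lquantum} and dual propinquity \cite{Ldual}. These metrics involve only C*-algebras, with Lip-norms obeying a Leibniz inequality or its relaxed form, the $(C,D)$-quasi-Leibniz inequality. The Leibniz case is $C=1$, $D=0$. The problem of describing the closure of the finite dimensional spaces for the dual propinquity was raised in \cite{Lcompact}, where a compactness theorem is proved for the subclasses of this closure.

The best general result we know of is also in \cite{Lcompact}. It provides finite dimensional approximations when the identity of the C*-algebra factors approximately, in a suitable way, through finite dimensional algebras, as happens for nuclear quasidiagonal algebras. It requires enlarging the constants $C$ and $D$, and it leaves open whether the Leibniz inequality can be retained, even for these algebras. Aguilar and Latr\'emoli\`ere treated AF algebras with a faithful trace \cite{AL15}, and approximated classical spaces by full matrix algebras \cite{AL20}, with $C=2$. Leibniz approximations are known for particular families, notably quantum tori \cite{Lfuzzy} and coadjoint orbits \cite{Rleibniz}. Earlier, Kerr \cite{Kerr} and Kerr and Li \cite{KL} had related approximation for their matricial distance to C*-algebraic approximation properties such as exactness. The idea of such a dictionary is theirs, but they impose no Leibniz inequality on the approximations.

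We prove that the deciding property is that of being MF in the sense of Blackadar and Kirchberg \cite{BK}. When $D>0$, the closure of the finite dimensional spaces in the $(C,D)$ class consists exactly of the spaces whose C*-algebra is MF. The constants are unchanged, and any sequence of matrix algebras which witnesses the MF property can be given Lip-norms for which it converges. In the Leibniz class, the same holds for every Lip-norm which is a supremum of norm-continuous Leibniz seminorms. This covers classical metrics, ergodic actions and spectral triples, and in these three cases the approximations are finite spectral triples. For instance, the reduced C*-algebra of a free group with Connes' metric is a limit of finite spectral triples, although it is neither nuclear nor quasidiagonal.

One case is not settled here. When $D=0$, our construction uses a regularity property of the Lip-norm, and we do not know whether every Leibniz Lip-norm has it. For an arbitrary Leibniz Lip-norm on an MF algebra, we obtain approximations with constants $(1,D)$ for each $D>0$.

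Our starting point is the central idea of \cite{Ldual}. A short tunnel controls the norms of the lifts of Lipschitz elements, so the Leibniz inequality makes it behave like an approximate *-morphism, and limits are then found in a quotient of bounded sequences by null sequences. This shows that the MF property is necessary. To prove that it is sufficient, we run the construction backwards: starting from an embedding into such a quotient, we build the Lip-norms and the tunnels. The difficulty is that the embedding provides no useful maps from the matrices back to the limit. We replace them by finite rank operators which almost intertwine GNS representations. These give commutator seminorms which confine Lipschitz matrices near a space of fixed dimension. The remaining failure of the Leibniz inequality is then bounded by a small multiple of the product of the norms, and this can be repaired exactly.

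Several ingredients have precedents. Averaging the projections of a filtration is a device of Voiculescu \cite{Voi}, and cutoff operators serve as pivots for quantum tori in \cite{Lfuzzy}. Rieffel expressed the distance to a C*-subalgebra through commutators in \cite{Rbest}, and our Proposition (\ref{confine}) is an asymptotic, finite dimensional counterpart of his result. Convergence criteria in terms of continuous fields and uniformly compact Lipschitz balls were given, for other distances, by Rieffel \cite{R04} and Li \cite{Li}.

We first recall the framework. We then pass from tunnels to asymptotic models of a C*-algebra, and from models back to bridges. Next, we introduce regular Lip-norms, prove the approximation theorem and give examples. The last section deduces that the quantum propinquity is complete.

\section{Quasi-Leibniz Quantum Compact Metric Spaces}

We fix $C\geq1$ and $D\geq0$. All C*-algebras and representations are unital. Hilbert spaces are separable, and so are all C*-algebras other than algebras of sequences and the ambient algebras of bridges.

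\begin{notation}
The self-adjoint part and the state space of $\A$ are denoted by $\sa{\A}$ and $\St(\A)$. For $a,b\in\sa{\A}$, the symbol $a\diamond b$ stands for either of the two products
\[
a\circ b=\tfrac12(ab+ba),\qquad \{a,b\}=\tfrac1{2i}(ab-ba),
\]
and a statement involving $\diamond$ is meant for both. We set $\osc(a)=\min_{t\in\R}\|a-t1\|$, and we call $a$ \emph{centered} when $\|a\|=\osc(a)$. We write $\Haus$ for the Hausdorff pseudo-distance between subsets of $\sa{\A}$ defined by $\osc$, and $\dist$ for the distance in norm. For a seminorm $\Lip:\sa{\A}\to[0,\infty]$, we set $\ball{\Lip}=\{a:\Lip(a)\leq1\}$.
\end{notation}

\begin{definition}
A \emph{$(C,D)$-seminorm} on $\A$ is a lower semicontinuous seminorm $\Lip:\sa{\A}\to[0,\infty]$ such that $\Lip(1)=0$ and, whenever $\Lip(a)$ and $\Lip(b)$ are finite,
\begin{equation}\label{leibniz}
\Lip(a\diamond b)\leq C\big(\|a\|\Lip(b)+\|b\|\Lip(a)\big)+D\,\Lip(a)\Lip(b).
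\end{equation}
A \emph{Leibniz} seminorm is a $(1,0)$-seminorm. A seminorm is \emph{bounded} when it is dominated by a multiple of $\osc$.
\end{definition}

Leibniz seminorms are $(C,D)$-seminorms, and so is any supremum of $(C,D)$-seminorms.

\begin{lemma}\label{centered}
If a seminorm $\Lip$ with $\Lip(1)=0$ satisfies Inequality (\ref{leibniz}) for centered elements, then it satisfies it in general.
\end{lemma}

\begin{proof}
Let $a,b$ be centered and $s,t\in\R$. Then $\|a+s1\|=\|a\|+|s|$ and $\|b+t1\|=\|b\|+|t|$. Adding these scalars does not change the Lie product. It changes the Jordan product by $sb+ta+st1$, whose seminorm is at most $|s|\Lip(b)+|t|\Lip(a)$. We conclude since $C\geq1$.
\end{proof}

\begin{definition}
A \emph{$(C,D)$-quasi-Leibniz quantum compact metric space}, or \emph{$(C,D)$-space} for short, is a pair $(\A,\Lip)$, where $\Lip$ is a $(C,D)$-seminorm which is finite on a dense subspace, vanishes only on $\R1$, and is such that
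\[
\mathsf{mk}_\Lip(\varphi,\psi)=\sup\{|\varphi(a)-\psi(a)|:a\in\ball{\Lip}\}
\]
metrizes the weak* topology of $\St(\A)$. We then call $\Lip$ a \emph{$(C,D)$-Lip-norm}.
\end{definition}

By Rieffel's criterion \cite{R98}, the condition on $\mathsf{mk}_\Lip$ holds if and only if $\ball{\Lip}$ is totally bounded for $\osc$. The usual Leibniz Lip-norms are built from commutators, in the following sense.

\begin{definition}
A \emph{commutator pair} $(\pi,T)$ for $\A$ consists of a representation $\pi$ of $\A$ and a bounded self-adjoint operator $T$ on its Hilbert space. Its seminorm is $a\mapsto\|[T,\pi(a)]\|$. A supremum of such seminorms is called \emph{spatial}. When $\pi$ is faithful and finite dimensional, we call the pair a \emph{finite spectral triple}.
\end{definition}

The seminorm of $(\pi,T)$ is Leibniz and at most $2\|T\|\osc$. A supremum of continuous functions on the separable space $\sa{\A}$ is the supremum of countably many of them. Hence, by taking a direct sum, a supremum over pairs with $\|T\|\leq M$ is the seminorm of a single such pair.

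We shall often use the following construction. Let $\pi,\pi'$ be representations on $\Hil,\Hil'$ and let $Y:\Hil\to\Hil'$ be bounded. The operator $\widetilde Y=\left(\begin{smallmatrix}0&Y^*\\Y&0\end{smallmatrix}\right)$ has norm $\|Y\|$, and for $a\in\sa{\A}$,
\begin{equation}\label{swap}
\|[\widetilde Y,(\pi\oplus\pi')(a)]\|=\|Y\pi(a)-\pi'(a)Y\|.
\end{equation}
If $\xi,\xi'$ are unit vectors with $Y\xi=\xi'$ and $Y^*\xi'=\xi$, then moreover
\begin{equation}\label{swap2}
\|Y\pi(a)-\pi'(a)Y\|\geq|\langle\pi(a)\xi,\xi\rangle-\langle\pi'(a)\xi',\xi'\rangle|.
\end{equation}
We also recall that, for any subspace $W$ of $\sa{\A}$ containing $1$, the Hahn-Banach theorem and the Jordan decomposition give
\begin{equation}\label{duality}
2\dist(a,W)=\sup\{|\varphi(a)-\psi(a)|:\varphi,\psi\in\St(\A),\ \varphi|_W=\psi|_W\}.
\end{equation}
Taking $W=\R1$ and rank one operators $Y$ between GNS spaces, we see that $\osc$ is the seminorm of a commutator pair.

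\begin{example}\label{spatial}
By Equation (\ref{swap}), the following seminorms are spatial.
\begin{enumerate}
\item The Lipschitz seminorm $\sup_{x\neq y}|f(x)-f(y)|/\mathsf d(x,y)$ of a compact metric space.
\item The seminorm $\sup_{g\neq e}\|\alpha_g(a)-a\|/\ell(g)$ of an action $\alpha$ of a compact group with a continuous length function $\ell$. It is a Lip-norm when $\alpha$ is ergodic \cite{R98}.
\item The seminorm $\|[\mathcal D,\pi(a)]\|$ of a spectral triple. We take it on its natural domain, consisting of all $a$ such that $\pi(a)$ preserves the domain of $\mathcal D$ and has a bounded commutator with $\mathcal D$. It then equals $\sup_{t>0}t^{-1}\|[e^{it\mathcal D},\pi(a)]\|$; see \cite[Proposition 3.2.55]{BR}.
\end{enumerate}
\end{example}

We now recall the two metrics.

\begin{definition}[\cite{Ldual,Ltriangle,Lcompact}]
A \emph{tunnel} between two $(C,D)$-spaces $(\A,\Lip_\A)$ and $(\B,\Lip_\B)$ is a $(C,D)$-space $(\E,\Lip_\E)$ with *-epimorphisms $p:\E\to\A$ and $q:\E\to\B$ for which $\Lip_\A$ and $\Lip_\B$ are the quotients of $\Lip_\E$. Its \emph{extent} is the least $\chi$ such that $\St(\A)\circ p$ and $\St(\B)\circ q$ are both $\chi$-dense in $(\St(\E),\mathsf{mk}_{\Lip_\E})$. The \emph{dual propinquity} $\dprop$ is the infimum of the extents of all tunnels.
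\end{definition}

The extent combines the reach and the depth of \cite{Ldual}, and gives an equivalent metric \cite{Ltriangle}.

\begin{definition}[\cite{Lquantum}]
A \emph{bridge} from $(\B,\Lip_\B)$ to $(\A,\Lip_\A)$ consists of unital embeddings $\pi_\B,\pi_\A$ into a C*-algebra, and an element $\omega$ of this algebra, the \emph{pivot}, such that the set $\St_1$ of states vanishing on $(1-\omega)^*(1-\omega)$ and $(1-\omega)(1-\omega)^*$ is not empty. Its \emph{reach} is the Hausdorff distance, in norm, between $\pi_\B(\ball{\Lip_\B})\omega$ and $\omega\pi_\A(\ball{\Lip_\A})$. Its \emph{height} is the least $h$ such that $\St_1\circ\pi_\A$ and $\St_1\circ\pi_\B$ are $h$-dense in the respective state spaces. Its \emph{length} is the larger of these two numbers. The \emph{quantum propinquity} $\qprop$ is the infimum of the total lengths of finite chains of bridges through $(C,D)$-spaces.
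\end{definition}

\begin{theorem}[\cite{Lquantum,Ldual,Ltriangle,Lcompact}; see also \cite{AL15}]\label{known}
On the class of $(C,D)$-spaces, $\qprop$ and $\dprop$ are metrics up to isometric isomorphism, $\dprop\leq2\qprop$, and $\dprop$ is complete.
\end{theorem}

\section{From Tunnels to Models}

We begin by extracting from a convergent sequence the structure which does not refer to Lip-norms.

\begin{definition}
A \emph{model} of $\A$ is a sequence of C*-algebras $\B_n$ with unital, linear, *-preserving maps $\sigma_n:\A\to\B_n$, not assumed continuous, such that for all $a,b\in\A$,
\[
\lim_{n\to\infty}\|\sigma_n(a)\|=\|a\|\quad\text{and}\quad\lim_{n\to\infty}\|\sigma_n(ab)-\sigma_n(a)\sigma_n(b)\|=0.
\]
\end{definition}

Both limits are uniform on bounded subsets of any finite dimensional subspace, and a subsequence of a model is a model. Suppose that $\iota:\A\to\prod\B_n/\bigoplus\B_n$ is a unital *-morphism such that $\|b_n\|\to\|a\|$ whenever $(b_n)$ represents $\iota(a)$. We then obtain a model by choosing self-adjoint representatives along a Hamel basis of $\sa{\A}$ containing $1$, with $1$ represented by the units.

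\begin{definition}
$\A$ is \emph{MF} when it has a model by finite dimensional C*-algebras.
\end{definition}

This is the unital form of the characterizations in \cite[Theorem 3.2.2]{BK}. Since a finite dimensional C*-algebra embeds unitally in a full matrix algebra, an MF algebra has a model by full matrix algebras.

The next proof is the target set argument of \cite[Section 4]{Ldual}, applied along a sequence of tunnels.

\begin{proposition}\label{tunnels}
Suppose that $(\B_n,\Lip_n)$ converges to $(\A,\Lip)$ for $\dprop$. Then there is a model $(\B_n,\sigma_n)$ of $\A$ such that, for every nonempty finite set $F\subseteq\ball{\Lip}$,
\[
\limsup_{n\to\infty}\Haus(\sigma_n(F),\ball{\Lip_n})\leq\Haus(F,\ball{\Lip}).
\]
\end{proposition}

\begin{proof}
Choose tunnels $(\E_n,\Lip^n,p_n,q_n)$ from $(\A,\Lip)$ to $(\B_n,\Lip_n)$ with extents $\chi_n\to0$. Every state of $\E_n$ is within $\chi_n$ of a state coming from $\A$, and of one coming from $\B_n$. So, when $\Lip^n(d)<\infty$,
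\begin{equation}\label{depth}
\|d\|\leq\min\{\|p_n(d)\|,\|q_n(d)\|\}+\chi_n\Lip^n(d).
\end{equation}

Let $\Lip(a)<\infty$. Call $(d_n)$ a \emph{lift} of $a$ if $d_n\in\sa{\E_n}$, $p_n(d_n)=a$ and $\sup_n\Lip^n(d_n)<\infty$. Lifts exist by definition of a tunnel. By Inequality (\ref{depth}), a lift is bounded and satisfies $\|q_n(d_n)\|\to\|a\|$. Applying this to the difference of two lifts, we see that the class $\iota(a)$ of $(q_n(d_n))$ in $\prod\B_n/\bigoplus\B_n$ depends only on $a$. The map $\iota$ is linear, unital and isometric. Since lifts are bounded, Inequality (\ref{leibniz}) shows that the $\diamond$-product of lifts of $a$ and $a'$ is a lift of $a\diamond a'$. So $\iota$ preserves both products.

As $aa'=a\circ a'+i\{a,a'\}$, the map $\iota$ extends by continuity and linearity to a *-morphism on $\A$. The norms of any representative of $\iota(a)$ converge to $\|a\|$: this follows by density for self-adjoint $a$, and then by the C*-identity in general. Let $(\sigma_n)$ be an associated model.

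Let $\varepsilon=\Haus(F,\ball{\Lip})$, and let $r$ bound $\osc$ on $\ball{\Lip}$. For $f\in F$, choose a lift with $\Lip^n(d_n(f))\leq1+\frac1n$. Then $\|\sigma_n(f)-q_n(d_n(f))\|\to0$ and $\Lip_n(q_n(d_n(f)))\leq1+\frac1n$. Hence the distance from $\sigma_n(f)$ to $\ball{\Lip_n}$ tends to $0$.

Conversely, let $b\in\ball{\Lip_n}$, and choose $d$ with $q_n(d)=b$ and $\Lip^n(d)\leq1+\frac1n$. There are $f\in F$ and $t\in\R$ with $\|p_n(d)-f-t1\|\leq\varepsilon+\frac rn$. Inequality (\ref{depth}), applied to $d-d_n(f)-t1$, gives
\[
\|b-q_n(d_n(f))-t1\|\leq\varepsilon+\tfrac rn+4\chi_n.
\]
This bound is uniform in $b$, and the proposition follows.
\end{proof}

\section{From Models to Bridges}

We now prove a converse of Proposition (\ref{tunnels}), with the stronger metric $\qprop$ in the conclusion. Throughout this section, $(\B_n,\sigma_n)$ is a model of $\A$. We say that states $\varphi_n$ of $\B_n$ \emph{converge} to a state $\varphi$ of $\A$ when $\varphi_n(\sigma_n(a))\to\varphi(a)$ for all $a\in\A$.

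\begin{lemma}\label{states}
Every sequence of states $\varphi_n\in\St(\B_n)$ has a convergent subsequence, and every state of $\A$ is the limit of such a sequence.
\end{lemma}

\begin{proof}
We have $\limsup_n|\varphi_n(\sigma_n(a))|\leq\|a\|$, so convergence need only be checked on a countable dense set. A diagonal argument then gives a subsequence converging to a unital contractive functional, that is, to a state.

Let $\varphi\in\St(\A)$, and let $W\subseteq\sa{\A}$ be a finite dimensional subspace containing $1$. For large $n$, the functional $\sigma_n(w)\mapsto\varphi(w)$ is well defined on $\sigma_n(W)$, and its norm $c_n$ tends to $1$. Extend it to a hermitian functional on $\B_n$ of the same norm, with Jordan decomposition $\mu_n^+-\mu_n^-$. Then $\|\mu_n^+\|+\|\mu_n^-\|=c_n$ and $\|\mu_n^+\|-\|\mu_n^-\|=1$. So the states $\mu_n^+/\|\mu_n^+\|$ converge to $\varphi$ on $W$. We conclude by a diagonal argument along an increasing sequence of such spaces $W$ with dense union.
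\end{proof}

The following lemma is our main tool. It states that convergence of states forces their representations to be almost intertwined in operator norm.

\begin{lemma}\label{intertwine}
Let $\pi$ and $\pi_n$ be representations of $\A$ and $\B_n$ on $\Hil$ and $\Hil_n$. Let $\xi\in\Hil$ and $\xi_n\in\Hil_n$ be unit vectors such that the vector states of $\xi_n$ converge to that of $\xi$. Let $F\subseteq\sa{\A}$ be finite and $\theta>0$. There are finite rank operators $J_n:\Hil\to\Hil_n$ such that
\[
J_n\xi=\xi_n,\qquad J_n^*\xi_n=\xi,\qquad\lim_{n\to\infty}\|J_n\|=1,
\]
and, for all $a\in F$,
\[
\limsup_{n\to\infty}\|J_n\pi(a)-\pi_n(\sigma_n(a))J_n\|\leq\theta.
\]
\end{lemma}

\begin{proof}
For $j\geq0$, let $V_j$ be the span of the vectors $\pi(a_1\cdots a_i)\xi$ with $0\leq i\leq j$ and $a_1,\dots,a_i\in F$. Let $P_j$ be the projection onto $V_j$, and set $P_{-1}=0$ and $Q_j=P_j-P_{j-1}$. For $a\in F$ we have $\pi(a)V_j\subseteq V_{j+1}$, and therefore
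\[
[\pi(a),P_j]=Q_{j+1}\pi(a)Q_j-Q_j\pi(a)Q_{j+1}.
\]
Set $Z=\frac1m\sum_{j=0}^{m-1}P_j$. Then $0\leq Z\leq1$ and $Z\xi=\xi$. Since the $Q_j$ are mutually orthogonal, $\|[Z,\pi(a)]\|\leq2\|a\|/m$. We fix $m$ so that this is at most $\theta$ for all $a\in F$.

For $x\in\A$, write $v(x)=\pi(x)\xi$ and $v_n(x)=\pi_n(\sigma_n(x))\xi_n$. Our assumptions give
\begin{equation}\label{gram}
\lim_{n\to\infty}\langle v_n(x),v_n(y)\rangle=\langle v(x),v(y)\rangle\qquad(x,y\in\A).
\end{equation}
Choose an orthonormal basis $v(x_0),\dots,v(x_k)$ of $V_m$ with $x_0=1$. Define $I_n:\Hil\to\Hil_n$ to vanish on $V_m^\perp$, to send $\xi$ to $\xi_n$, and to send $v(x_i)$, for $i\geq1$, to $v_n(x_i)-\langle v_n(x_i),\xi_n\rangle\xi_n$. Then $I_n^*\xi_n=\xi$. By Equation (\ref{gram}), the subtracted terms tend to $0$ and $\|I_n\|\to1$.

If $v(x)=\sum c_iv(x_i)$, then $\|v_n(x-\sum c_ix_i)\|\to0$ by Equation (\ref{gram}). Thus $\|I_nv(x)-v_n(x)\|\to0$ whenever $v(x)\in V_m$. If $v(x)\in V_{m-1}$ and $a\in F$, we may apply this to both $x$ and $ax$, and we obtain
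\[
\|I_n\pi(a)v(x)-\pi_n(\sigma_n(a))I_nv(x)\|\longrightarrow0.
\]
Now set $J_n=I_nZ$. We have
\[
J_n\pi(a)-\pi_n(\sigma_n(a))J_n=I_n[Z,\pi(a)]+\big(I_n\pi(a)-\pi_n(\sigma_n(a))I_n\big)Z.
\]
The last term tends to $0$ in norm, since the range of $Z$ is the finite dimensional space $V_{m-1}$. All the assertions follow.
\end{proof}

\begin{theorem}\label{bridges}
Let $\Lip$ and, for large $n$, $\Lip_n$ be $(C,D)$-Lip-norms on $\A$ and $\B_n$. Let $\varepsilon>0$, and suppose that a finite set $F\subseteq\sa{\A}$ satisfies
\[
\Haus(F,\ball{\Lip})\leq\varepsilon\quad\text{and}\quad\limsup_{n\to\infty}\Haus(\sigma_n(F),\ball{\Lip_n})\leq\varepsilon.
\]
Then $\limsup_{n}\qprop((\B_n,\Lip_n),(\A,\Lip))\leq2\varepsilon$.
\end{theorem}

\begin{proof}
Let $\theta>0$. Choose states $\varphi_1,\dots,\varphi_k$ of $\A$ such that every state of $\A$ differs from one of them by at most $\theta$ on $F$. By Lemma (\ref{states}), choose $\varphi_{i,n}\in\St(\B_n)$ converging to $\varphi_i$. For large $n$, every state of $\B_n$ differs from some $\varphi_{i,n}$ by at most $2\theta$ on $\sigma_n(F)$. Otherwise, a convergent subsequence of counterexamples would contradict the choice of the $\varphi_i$. We also take $n$ large enough that $\Haus(\sigma_n(F),\ball{\Lip_n})<\varepsilon+\theta$.

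Let $\pi$, acting on $\Hil$, be the direct sum of the GNS representations of the $\varphi_i$ and of a faithful infinite dimensional representation of $\A$. Define $\pi_n$ on $\Hil_n$ in the same way, and denote the GNS vectors by $\xi_i$ and $\xi_{i,n}$. Let $J_n:\Hil\to\Hil_n$ be the direct sum of the $k$ operators given by Lemma (\ref{intertwine}) and of the zero operator.

Since $J_n$ has finite rank, we can write $J_n=U_n|J_n|$ with $U_n:\Hil\to\Hil_n$ unitary. From $J_n^*J_n\xi_i=\xi_i$ we get $|J_n|\xi_i=\xi_i$ and $U_n\xi_i=\xi_{i,n}$. Consider the bridge given by the embeddings $U_n^*\pi_n(\cdot)U_n$ and $\pi$ into the bounded operators on $\Hil$, with pivot $|J_n|$.

The vector state of $\xi_i$ lies in $\St_1$ and restricts to $\varphi_i$ and $\varphi_{i,n}$. Two states differ by at most $2\osc(x)$ on any self-adjoint $x$. So the height of the bridge is at most $2\theta+2(\varepsilon+\theta)$.

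Given $a\in\ball{\Lip}$, there are $f\in F$, $t\in\R$ and $b\in\ball{\Lip_n}$ such that
\[
\|a-f-t1\|\leq\varepsilon+\theta\quad\text{and}\quad\|b-\sigma_n(f)-t1\|\leq\varepsilon+\theta.
\]
Here we use that $\ball{\Lip_n}$ is invariant under adding scalars. Likewise, given $b\in\ball{\Lip_n}$, there are such $f$, $t$ and $a\in\ball{\Lip}$. In both cases,
\begin{align*}
\big\|U_n^*\pi_n(b)U_n|J_n|-|J_n|\pi(a)\big\|&=\|\pi_n(b)J_n-J_n\pi(a)\|\\
&\leq2(\varepsilon+\theta)\|J_n\|+\|\pi_n(\sigma_n(f))J_n-J_n\pi(f)\|.
\end{align*}
The upper limit of the reaches is thus at most $2\varepsilon+3\theta$. We conclude by letting $\theta$ tend to $0$.
\end{proof}

\section{Regular Lip-Norms}

A model says nothing about the elements of $\B_n$ which are far from the images of fixed elements of $\A$. Our Lip-norms must be large on all such elements, while remaining small on a prescribed finite set. The following seminorms achieve this.

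\begin{notation}
For a finite set $E\subseteq\sa{\B}$ and $M>0$, a commutator pair $(\pi,T)$ for $\B$ is \emph{$(E,M)$-admissible} when $\|T\|\leq M$ and $\|[T,\pi(e)]\|\leq1$ for all $e\in E$. We let $\SL[E,M]$ be the supremum of the seminorms of these pairs.
\end{notation}

The seminorm $\SL[E,M]$ is Leibniz, is at most $1$ on $E$, and is at most $2M\osc$. It vanishes only on $\R1$, because a pair defining $\osc$ becomes admissible after rescaling.

\begin{proposition}\label{confine}
Let $(\B_n,\sigma_n)$ be a model of $\A$, let $F\subseteq\sa{\A}$ be finite and let $M>0$. There is a finite dimensional subspace $W$ of $\sa{\A}$, containing $1$ and $F$, such that for all large $n$ and all $b\in\sa{\B_n}$,
\[
M\dist(b,\sigma_n(W))\leq\SL[\sigma_n(F),M](b).
\]
\end{proposition}

\begin{proof}
Let $(W_k)$ be an increasing sequence of finite dimensional subspaces containing $1$ and $F$, with dense union. Suppose that the conclusion fails for each $W_k$. By Equation (\ref{duality}), there are then integers $n_1<n_2<\cdots$, elements $b_k\in\sa{\B_{n_k}}$, and states $\varphi_k,\varphi'_k$ of $\B_{n_k}$ which agree on $\sigma_{n_k}(W_k)$, such that
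\begin{equation}\label{contra}
\SL[\sigma_{n_k}(F),M](b_k)<\tfrac M2|\varphi_k(b_k)-\varphi'_k(b_k)|.
\end{equation}
By Lemma (\ref{states}), we may assume that both sequences of states converge. Their limits agree on every $W_k$, so they are the same state $\varphi$.

Let $(\pi,\xi)$, $(\pi_k,\xi_k)$ and $(\pi'_k,\xi'_k)$ be the GNS representations of $\varphi$, $\varphi_k$ and $\varphi'_k$. Lemma (\ref{intertwine}), with $\theta=\frac1{2M}$, gives operators $J_k$ and $J'_k$ for the two sequences. Set $Y_k=J'_kJ_k^*$. Then $Y_k\xi_k=\xi'_k$ and $Y_k^*\xi'_k=\xi_k$. For $f\in F$ and $e=\sigma_{n_k}(f)$,
\[
Y_k\pi_k(e)-\pi'_k(e)Y_k=J'_k\big(J_k^*\pi_k(e)-\pi(f)J_k^*\big)+\big(J'_k\pi(f)-\pi'_k(e)J'_k\big)J_k^*.
\]
For large $k$, this operator has norm at most $2/M$, and $\|Y_k\|\leq2$. So the pair $(\pi_k\oplus\pi'_k,\frac M2\widetilde Y_k)$ is $(\sigma_{n_k}(F),M)$-admissible. By (\ref{swap}) and (\ref{swap2}), this contradicts Inequality (\ref{contra}).
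\end{proof}

Only bounded seminorms can be transported directly along a model. We therefore introduce:

\begin{definition}
A $(C,D)$-space $(\A,\Lip)$ is \emph{regular} when, for every $\varepsilon>0$, there is a bounded $(C,D)$-seminorm $\NN$ on $\A$ with $\Haus(\ball{\NN},\ball{\Lip})\leq\varepsilon$.
\end{definition}

\begin{proposition}\label{Dpositive}
If $D>0$, every $(C,D)$-space is regular.
\end{proposition}

\begin{proof}
For $t>0$, set
\[
\Lip_t(a)=\inf\{\Lip(a_0)+t^{-1}\|x\|:a_0,x\in\sa{\A},\ a=a_0+x\}.
\]
This seminorm is dominated by $\Lip$ and by $t^{-1}\osc$. Take decompositions $a=a_0+x$ and $b=b_0+y$ with finite costs $\alpha=\Lip(a_0)+\|x\|/t$ and $\beta=\Lip(b_0)+\|y\|/t$. We have $a\diamond b=a_0\diamond b_0+(x\diamond b+a_0\diamond y)$, with $\|a_0\|\leq\|a\|+\|x\|$ and $\|b_0\|\leq\|b\|+\|y\|$. Hence
\begin{align*}
\Lip_t(a\diamond b)&\leq C(\|a\|\beta+\|b\|\alpha)+D\alpha\beta+C\big(\|x\|\Lip(b_0)+\|y\|\Lip(a_0)+t^{-1}\|x\|\|y\|\big)\\
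&\leq C(\|a\|\beta+\|b\|\alpha)+(D+Ct)\alpha\beta.
\end{align*}
So $\Lip_t$ is a $(C,D+Ct)$-seminorm. With $s=1+Ct/D$, the seminorm $\NN=s\Lip_t$ is then a bounded $(C,D)$-seminorm.

If $\NN(a)\leq1$, then $\Lip_t(a)<1$, so $a$ is within $t$ of $\ball{\Lip}$. If $a\in\ball{\Lip}$, then $a/s\in\ball{\NN}$ and $\osc(a-a/s)\leq\osc(a)\,Ct/D$. Since $\osc$ is bounded on $\ball{\Lip}$, it suffices to take $t$ small.
\end{proof}

\begin{proposition}\label{supremum}
If $(\A,\Lip)$ is a $(C,D)$-space and $\Lip$ is a supremum of bounded $(C,D)$-seminorms, then $(\A,\Lip)$ is regular. If $\Lip$ is spatial, then $\NN$ can be chosen to be the seminorm of a commutator pair.
\end{proposition}

\begin{proof}
Write $\Lip=\sup_{j\geq1}\PP_j$, where the $\PP_j$ are bounded $(C,D)$-seminorms, given by commutator pairs in the spatial case. Choose $r>0$ with $\osc\leq r\Lip$, and finite sets $F_j\subseteq\ball{\Lip}$ with $\Haus(F_j,\ball{\Lip})\leq1/j$.

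Set $\SL_j=\SL[F_j,j]$. It is at most $1$ on $F_j$ and at most $2j\osc$, so $\SL_j\leq3\Lip$. Proposition (\ref{confine}), for the constant model $(\A,\mathrm{id})$, gives finite dimensional spaces $W_j$ with $j\dist(\cdot,W_j)\leq\SL_j$. Define
\[
\NN_k=\max\{r^{-1}\osc,\ \PP_1,\dots,\PP_k,\ \tfrac13\SL_1,\dots,\tfrac13\SL_k\}.
\]
This is a bounded $(C,D)$-seminorm, given by a commutator pair in the spatial case, and $\ball{\Lip}\subseteq\ball{\NN_k}$.

Let $\varepsilon>0$, and suppose that each $\ball{\NN_k}$ contains an element $a_k$ at $\osc$-distance more than $\varepsilon$ from $\ball{\Lip}$. We may take $a_k$ centered. Then $\|a_k\|\leq r$, and $\dist(a_k,W_j)\leq3/j$ for $k\geq j$. So the sequence $(a_k)$ is totally bounded and has a cluster point $a$. By continuity, $\PP_j(a)\leq1$ for all $j$. Thus $a\in\ball{\Lip}$, which is a contradiction.
\end{proof}

\section{Matrix Approximations}

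We now transport bounded seminorms along finite dimensional models. The next two propositions share their assumptions.

\begin{hypothesis}\label{hyp}
Let $(\B_n,\sigma_n)$ be a model of $\A$ by finite dimensional C*-algebras. Let $\NN$ be a $(C,D)$-seminorm on $\A$, and let $M,r\geq1$ satisfy $r^{-1}\osc\leq\NN\leq M\osc$. Let $F\subseteq\ball{\NN}$ be finite, and let $\eta\in(0,1)$.
\end{hypothesis}

The repair of the Leibniz inequality rests on a simple observation. If $b,b'$ are centered and of norm one, then $\osc(b\diamond b')\leq1$, whereas the Leibniz inequality would allow the value $2$. Adding $c\osc$ to a seminorm therefore absorbs a defect of size $c$.

\begin{proposition}\label{transport}
Assume Hypothesis (\ref{hyp}). There are a finite dimensional subspace $W\subseteq\sa{\A}$ containing $1$ and $F$ and, for all large $n$, a $(C,D)$-Lip-norm $\Lip_n$ on $\B_n$, such that:
\begin{enumerate}
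\item $\Lip_n(\sigma_n(f))\leq1+\eta$ for all $f\in F$;
\item for every $b\in\ball{\Lip_n}$, there is $w\in W$ with $\|b-\sigma_n(w)\|\leq\eta$ and $\NN(w)\leq1+\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Set $c=\eta/(2r)$. Choose $\delta>0$ with $2M\delta\leq\eta$ and $\kappa\delta\leq c$, where $\kappa$ is a constant, determined below, which depends only on $M$, $C$ and $D$. Set $\SL_n=\SL[\sigma_n(F),1/\delta]$. Proposition (\ref{confine}) gives $W$ such that, for large $n$,
\begin{equation}\label{near}
\dist(b,\sigma_n(W))\leq\delta\,\SL_n(b)\qquad(b\in\sa{\B_n}).
\end{equation}
Let $W'\supseteq W$ be the span of the Jordan and Lie products of pairs of elements of $W$. For large $n$, we also have
\begin{equation}\label{almost}
\begin{aligned}
(1+\delta)^{-1}\|w\|\leq\|\sigma_n(w)\|&\leq(1+\delta)\|w\|&&(w\in W'),\\
\|\sigma_n(w\diamond w')-\sigma_n(w)\diamond\sigma_n(w')\|&\leq\delta\|w\|\|w'\|&&(w,w'\in W).
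\end{aligned}
\end{equation}
Fix such an $n$, and define three seminorms on $\sa{\B_n}$ by
\[
\PP_n(b)=\inf_{w\in W'}\big(\NN(w)+2M\osc(b-\sigma_n(w))\big),\qquad\RR_n=\PP_n+c\osc,\qquad\Lip_n=\max\{\RR_n,\SL_n\}.
\]
We have $\PP_n\leq2M\osc$ and $\RR_n\leq3M\osc$. For $w,w'\in W'$, the first line of (\ref{almost}) gives
\[
\NN(w)\leq\NN(w')+M\osc(w-w')\leq\NN(w')+2M\osc(\sigma_n(w)-\sigma_n(w')).
\]
Hence $\PP_n(\sigma_n(w))=\NN(w)$, and so
\begin{equation}\label{close}
|\PP_n(b)-\NN(w)|\leq2M\|b-\sigma_n(w)\|\qquad(b\in\sa{\B_n},\ w\in W').
\end{equation}
Assertion (1) holds because $\osc(\sigma_n(f))\leq2r$. Assertion (2) follows from (\ref{near}) and (\ref{close}). The seminorm $\Lip_n$ is finite and vanishes exactly on $\R1$. Since $\B_n$ is finite dimensional, it only remains to prove Inequality (\ref{leibniz}).

The seminorm $\SL_n$ is Leibniz. By Lemma (\ref{centered}) and homogeneity, it is thus enough to show that, for centered $b,b'$ of norm one,
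\begin{equation}\label{goal}
\RR_n(b\diamond b')\leq C\big(\Lip_n(b)+\Lip_n(b')\big)+D\,\Lip_n(b)\Lip_n(b').
\end{equation}
The left-hand side is at most $3M$. So Inequality (\ref{goal}) holds if $\SL_n(b)\geq3M$ or $\SL_n(b')\geq3M$.

Otherwise, (\ref{near}) gives $w,w'\in W$ with $\|b-\sigma_n(w)\|\leq3M\delta$ and $\|b'-\sigma_n(w')\|\leq3M\delta$. In the following estimates, the implied constants depend only on $M$, $C$ and $D$; in particular, they do not depend on $W$. By (\ref{almost}),
\[
\|w\|,\|w'\|\leq1+O(\delta)\quad\text{and}\quad\|b\diamond b'-\sigma_n(w\diamond w')\|=O(\delta).
\]
By (\ref{close}), $\NN(w)\leq\PP_n(b)+6M^2\delta$ and $\NN(w')\leq\PP_n(b')+6M^2\delta$, while $\PP_n(b),\PP_n(b')\leq2M$. Using (\ref{close}) once more, and then Inequality (\ref{leibniz}) for $\NN$, we get
\begin{align*}
\PP_n(b\diamond b')&\leq\NN(w\diamond w')+O(\delta)\\
&\leq C\big(\PP_n(b)+\PP_n(b')\big)+D\,\PP_n(b)\PP_n(b')+\kappa\delta,
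\end{align*}
with a constant $\kappa=\kappa(M,C,D)$ valid for all $\delta\leq1$. This is the constant used to choose $\delta$. Since $\kappa\delta\leq c$ and $\osc(b\diamond b')\leq1$,
\[
\RR_n(b\diamond b')\leq C\big(\PP_n(b)+\PP_n(b')\big)+2c+D\,\PP_n(b)\PP_n(b').
\]
Finally, $\RR_n(b)=\PP_n(b)+c$, $\RR_n(b')=\PP_n(b')+c$ and $C\geq1$. This proves Inequality (\ref{goal}).
\end{proof}

When $\NN$ comes from an operator, we can transport the operator itself.

\begin{proposition}\label{transport2}
Assume Hypothesis (\ref{hyp}), and suppose that $\NN$ is the seminorm of a commutator pair $(\pi,T)$. Then the conclusion of Proposition (\ref{transport}) holds with Lip-norms $\Lip_n$ given by finite spectral triples.
\end{proposition}

\begin{proof}
Enlarging $M$, we assume $\|T\|\leq M$. Set $\SL'_n=\SL[\sigma_n(F),M]$. We first show that
\begin{equation}\label{liminf}
\liminf_{n\to\infty}\SL'_n(\sigma_n(a))\geq\NN(a)\qquad(a\in\sa{\A}).
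\end{equation}
Let $\xi$ be a unit vector and $\theta>0$. By Lemma (\ref{states}), the vector state of $\xi$ is a limit of states of the $\B_n$, whose GNS representations we denote by $(\pi_n,\xi_n)$. Take $J_n$ from Lemma (\ref{intertwine}) for the set $F\cup\{a\}$, and put $T_n=J_nTJ_n^*$. For $x\in F\cup\{a\}$,
\[
\limsup_{n\to\infty}\big\|[T_n,\pi_n(\sigma_n(x))]-J_n[T,\pi(x)]J_n^*\big\|\leq2M\theta.
\]
So the pair $(\pi_n,T_n/(1+3M\theta))$ is $(\sigma_n(F),M)$-admissible for large $n$. Evaluating at $\xi_n$ and using $J_n^*\xi_n=\xi$, we obtain
\[
(1+3M\theta)\liminf_{n\to\infty}\SL'_n(\sigma_n(a))\geq|\langle[T,\pi(a)]\xi,\xi\rangle|-2M\theta.
\]
As $i[T,\pi(a)]$ is self-adjoint, letting $\theta\to0$ and taking the supremum over $\xi$ proves (\ref{liminf}).

Choose $\delta>0$ with $\delta\leq\min\{1/M,\eta/2\}$ and $1+\delta+4M\delta\leq(1+\eta)(1-r\delta)$. Set $\SL_n=\SL[\sigma_n(F),1/\delta]$, so that $\SL_n\geq\SL'_n$, and choose $W$ satisfying (\ref{near}) by Proposition (\ref{confine}). The seminorms $\SL'_n\circ\sigma_n$ are uniformly Lipschitz on $W$, so (\ref{liminf}) holds uniformly on its unit ball. Since they and $\NN$ vanish on scalars, we get, for large $n$ and all $w\in W$,
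\[
\NN(w)\leq\SL'_n(\sigma_n(w))+\delta\osc(w)\leq\SL'_n(\sigma_n(w))+r\delta\,\NN(w).
\]
If $\SL_n(b)\leq1+\delta$, then (\ref{near}) gives $w\in W$ with $\|b-\sigma_n(w)\|\leq2\delta\leq\eta$. For this $w$, we have $\SL'_n(\sigma_n(w))\leq1+\delta+4M\delta$, and hence $\NN(w)\leq1+\eta$. Assertions (1) and (2) therefore hold for any seminorm $\Lip_n$ with $(1+\delta)^{-1}\SL_n\leq\Lip_n\leq\SL_n$.

We now find such a seminorm given by a finite spectral triple. The seminorm $\SL_n$ is the supremum of the functions $b\mapsto|\langle[T',\pi'(b)]\zeta,\zeta\rangle|$, over admissible pairs $(\pi',T')$ and unit vectors $\zeta$. Its unit sphere in $\sa{\B_n}/\R1$ is compact, so the maximum of finitely many of these functions is at least $(1+\delta)^{-1}\SL_n$. For each of them, compress $(\pi',T')$ to the finite dimensional reducing subspace $\pi'(\B_n)\zeta$. This preserves admissibility and the function in question. We take the direct sum of the compressed pairs and of a faithful finite dimensional representation with the zero operator.
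\end{proof}

We can now show that every finite dimensional model can be made to converge.

\begin{theorem}\label{metrize}
Let $(\A,\Lip)$ be a regular $(C,D)$-space, and let $(\B_n,\sigma_n)$ be a model of $\A$ by finite dimensional C*-algebras. There are $(C,D)$-Lip-norms $\Lip_n$ on $\B_n$ such that
\[
\lim_{n\to\infty}\qprop((\B_n,\Lip_n),(\A,\Lip))=0.
\]
If $\Lip$ is spatial, they can be chosen to come from finite spectral triples for all large $n$.
\end{theorem}

\begin{proof}
Let $\varepsilon\in(0,1)$, and choose a bounded $(C,D)$-seminorm $\NN$ with $\Haus(\ball{\NN},\ball{\Lip})\leq\varepsilon$. In the spatial case, we take it from a commutator pair, by Proposition (\ref{supremum}). As $\osc$ is bounded on $\ball{\NN}$, there are $M,r\geq1$ as in Hypothesis (\ref{hyp}). Moving a finite $\varepsilon$-net of $\ball{\Lip}$ into $\ball{\NN}$, we get a finite set $F\subseteq\ball{\NN}$ with $\Haus(F,\ball{\Lip})\leq3\varepsilon$, and thus $\Haus(F,\ball{\NN})\leq4\varepsilon$.

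Apply Proposition (\ref{transport}), or Proposition (\ref{transport2}) in the spatial case, with $\eta=\varepsilon/(2r)$. For $f\in F$ and large $n$, the element $\sigma_n(f)/(1+\eta)$ lies in $\ball{\Lip_n}$, at $\osc$-distance at most $2r\eta=\varepsilon$ from $\sigma_n(f)$.

Conversely, each $b\in\ball{\Lip_n}$ is within $\eta$ of some $\sigma_n(w)$ with $w\in W$ and $w/(1+\eta)\in\ball{\NN}$. Then $\osc(w-f)\leq r\eta+4\varepsilon$ for some $f\in F$. Since $\osc\circ\,\sigma_n$ converges to $\osc$ uniformly on the $\osc$-bounded subsets of $W$, we conclude that
\[
\limsup_{n\to\infty}\Haus(\sigma_n(F),\ball{\Lip_n})\leq\eta+r\eta+4\varepsilon\leq5\varepsilon.
\]
Theorem (\ref{bridges}) gives $\limsup_n\qprop((\B_n,\Lip_n),(\A,\Lip))\leq10\varepsilon$. We conclude by a diagonal choice as $\varepsilon\to0$, using $\osc$ for the finitely many remaining indices.
\end{proof}

Our main result follows.

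\begin{theorem}\label{main}
Let $(\A,\Lip)$ be a $(C,D)$-space. Assume that $D>0$, or that $\Lip$ is a supremum of bounded $(C,D)$-seminorms, or more generally that $(\A,\Lip)$ is regular. The following assertions are equivalent:
\begin{enumerate}
\item $\A$ is MF;
\item $(\A,\Lip)$ is a limit, for the quantum propinquity, of full matrix algebras with $(C,D)$-Lip-norms;
\item $(\A,\Lip)$ is a limit, for the dual propinquity, of finite dimensional $(C,D)$-spaces.
\end{enumerate}
\end{theorem}

\begin{proof}
The space is regular in all cases, by Propositions (\ref{Dpositive}) and (\ref{supremum}). So (1) implies (2) by Theorem (\ref{metrize}). Next, (2) implies (3) by Theorem (\ref{known}). Last, (3) implies (1) by Proposition (\ref{tunnels}), which does not use regularity.
\end{proof}

For $D>0$, this describes the whole closure of the finite dimensional spaces. We record two consequences for the original setting of \cite{Lquantum,Ldual}, where all spaces and tunnels are Leibniz.

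\begin{corollary}\label{triples}
Let $(C,D)=(1,0)$, and let $\Lip$ be a spatial Lip-norm on $\A$, for instance any Lip-norm from Example (\ref{spatial}). Then $(\A,\Lip)$ is a limit of finite dimensional Leibniz spaces, for either propinquity, if and only if $\A$ is MF. In that case, it is a limit of full matrix algebras with Lip-norms given by finite spectral triples.
\end{corollary}

\begin{proof}
Combine Theorems (\ref{main}) and (\ref{metrize}).
\end{proof}

\begin{corollary}
A C*-algebra underlies a limit of finite dimensional Leibniz spaces if and only if it is MF.
\end{corollary}

\begin{proof}
Necessity follows from Proposition (\ref{tunnels}). By Corollary (\ref{triples}), it remains to find one spatial Lip-norm on $\A$. Let $(a_j)$ be dense in $\sa{\A}$, and let $\Lip$ be the supremum of $\osc$ and of the seminorms $\SL[\{a_1,\dots,a_k\},k]$ for $k\geq1$. Then $\Lip(a_j)\leq\max\{1,2j\osc(a_j)\}$, so $\Lip$ is finite on a dense subspace. The centered elements of $\ball{\Lip}$ form a bounded set. By Proposition (\ref{confine}), this set lies within $1/k$ of a finite dimensional subspace for every $k$. It is therefore totally bounded, and $\Lip$ is a Lip-norm.
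\end{proof}

\begin{remark}
We do not know whether every $(C,0)$-space is regular, nor whether (1) implies (3) in Theorem (\ref{main}) for a $(C,0)$-space which is not. Such a space is a $(C,D)$-space for every $D>0$, and the theorem applies to it in each of these classes.
\end{remark}

\section{Examples of Convergences}

In this section $(C,D)=(1,0)$, and $M_n$ is the algebra of $n\times n$ matrices. Convergence of finite spectral triples refers to the quantum metric spaces they define.

\begin{example}
Let $X$ be a compact metric space and $(x_j)$ a dense sequence in $X$. The maps $f\mapsto\mathrm{diag}(f(x_1),\dots,f(x_n))$ form a model of $C(X)$. So $C(X)$, with its Lipschitz seminorm, is the limit of finite spectral triples on the algebras $M_n$. In particular, the constant $C=2$ of \cite{AL20} can be replaced by $1$.
\end{example}

\begin{example}
Let $\A$ be the reduced C*-algebra of a free group of finite rank at least $2$. Let $\mathcal D$ be the multiplication by the word length, and let $\Lip$ be the associated seminorm. Ozawa and Rieffel proved that the finitely supported elements of $\ball{\Lip}$ form a totally bounded set for $\osc$ \cite{OR}. This set is dense in $\ball{\Lip}$. Indeed, the free group has finitely supported, completely contractive multipliers converging pointwise to $1$ \cite{DCH}. They act as Schur multipliers, so they commute with $[\mathcal D,\cdot]$. Hence $\Lip$ is a spatial Lip-norm.

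The algebra $\A$ is MF by the theorem of Haagerup and Thorbj\o rnsen \cite{HT}. Moreover, for independent Haar unitaries in $M_n$, almost surely the norm of every *-polynomial converges to its norm in $\A$ \cite{CM}. This gives a model of $\A$ by the algebras $M_n$. By Theorem (\ref{metrize}), $(\A,\Lip)$ is the limit of finite spectral triples on the $M_n$. Since the group is not amenable, $\A$ is neither nuclear nor quasidiagonal.
\end{example}

\begin{example}
Every isometry in an MF algebra is unitary. So no Lip-norm on the Toeplitz algebra or on a Cuntz algebra gives a limit of finite dimensional spaces. This remains true for all $C$ and $D$.
\end{example}

\section{Completeness}

Proposition (\ref{tunnels}) starts from tunnels, while Theorem (\ref{bridges}) produces bridges, and neither assumes finite dimension or regularity. Together they show that the quantum propinquity is complete, which was left open in \cite{Ldual}.

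\begin{theorem}
For all $C\geq1$ and $D\geq0$, the quantum propinquity and the dual propinquity have the same convergent sequences of $(C,D)$-spaces, with the same limits. In particular, the quantum propinquity is complete.
\end{theorem}

\begin{proof}
Since $\dprop\leq2\qprop$, convergence for $\qprop$ implies convergence for $\dprop$. Conversely, suppose that $(\B_n,\Lip_n)$ converges to $(\A,\Lip)$ for $\dprop$, and take the model of Proposition (\ref{tunnels}). Given $\varepsilon>0$, choose a finite set $F\subseteq\ball{\Lip}$ with $\Haus(F,\ball{\Lip})\leq\varepsilon$. The assumptions of Theorem (\ref{bridges}) are then met, so
\[
\limsup_{n\to\infty}\qprop((\B_n,\Lip_n),(\A,\Lip))\leq2\varepsilon.
\]
Thus the sequence converges for $\qprop$.

Finally, a Cauchy sequence for $\qprop$ is Cauchy for $\dprop$. It converges for $\dprop$ by Theorem (\ref{known}), and hence for $\qprop$.
\end{proof}

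\end{document}
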